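\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Gonality of a smooth ACM curve in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^3_{\CC}$ be a smooth nonplanar ACM curve of degree $d$, and let $l$ be the largest length of its intersection with a line. Hartshorne and Schlesinger proved that $C$ has gonality $d-l$ if it is general in its Hilbert scheme, leaving eight families undecided. We give a short proof that rests on a comparison of two Hilbert functions. It applies to every $C$, and so answers Peskine's question completely. A dimension count then recovers the value of $l$, the pencils of minimal degree and the Clifford index of a general curve.
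\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. The \emph{gonality} $\gon(C)$ of a smooth projective curve $C$ is the least degree of a nonconstant rational function on $C$. On an embedded curve the obvious functions to try are quotients of linear forms, and a theorem going back to Max Noether says that on a smooth plane curve one cannot do better.

Suppose $C\subset\PP^3$ is nonplanar of degree $d$. The planes through a line $L$ define a function of degree $d-\deg(C\cap L)$. Hence $\gon(C)\le d-l$, where
$$
l=l(C)=\max_L\,\deg(C\cap L).
$$
This inequality is often strict \cite[Examples 2.9 and 2.10]{Har}. Recall that $C$ is \emph{ACM}, or projectively normal, if surfaces of each degree cut a complete linear series on it.

\begin{question}[Peskine, see {\cite[2.11]{Har}}]
Does $\gon(C)=d-l$ hold for every smooth nonplanar ACM curve in $\PP^3$?
\end{question}

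Basili \cite{Bas} proved the equality for complete intersections, and Ellia and Franco \cite{EF} extended it to many subcanonical curves. Hartshorne \cite{Har} treated general ACM curves on a smooth cubic surface, and Farkas \cite{Far} certain curves on quartics. The closest result to ours is the theorem of Hartshorne and Schlesinger \cite{HS}: the equality holds for an ACM curve that is general in its Hilbert scheme, except possibly for eight values of the degree and genus. They place $C$ on a smooth surface and apply Bogomolov's theorem to the bundle that Lazarsfeld's construction attaches to a pencil. To identify the destabilizing divisor they use a Noether--Lefschetz theorem, a structure theorem for reducible ACM curves, and estimates on the Picard lattice.

The proof given here needs no auxiliary surface, and so none of these steps. It also needs no generality assumption and leaves no exceptions.

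\begin{thm}\label{main}
Every smooth nonplanar ACM curve $C\subset\PP^3$ has gonality $d-l(C)$.
\end{thm}

For the finer statements we use the following invariants of $C$:
\begin{itemize}
\item the \emph{$h$-vector} $h$, that is, the second difference of $n\mapsto h^0(\OO_C(n))$;
\item the two lowest degrees $s\le t$ in a minimal set of generators of the ideal of $C$;
\item the largest integer $e$ such that $h^1(\OO_C(e))\neq0$.
\end{itemize}
Theorem \ref{main} follows from the next result and the classical existence of $3$-secant and $4$-secant lines.

\begin{thm}\label{pencils}
Let $C\subset\PP^3$ be a smooth nonplanar ACM curve, and let $|Z|$ be a complete base point free pencil of degree $k$ on $C$ that does not arise from a line. Then $k\ge d-3$, unless
\begin{equation}\label{quartic}
h=\{1,2,3,4,\ldots,4,2\}
\end{equation}
and $\OO_C(Z)\cong\omega_C(-e)$, in which case $k=d-4$.
\end{thm}

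The ACM curves with a given $h$-vector form an irreducible open subset $A(h)$ of the Hilbert scheme \cite{El}. For a general member we also reprove the two companion theorems of \cite{HS}, now including the cases undecided there.

\begin{thm}\label{general}
Let $C$ be a smooth ACM curve with $s\ge4$ that is general in $A(h)$.
\begin{itemize}
\item[a)] If $h(e+1)=3$ and $h(e+2)=2$, then $l=e+3$, and the $l$-secant line is unique.
\item[b)] If the hypothesis of \textup{a)} fails, while $t>s+3$, $h(t)=s-2$ and $h(t+1)=s-3$, then $l=t-s+1$, and the $l$-secant line is unique.
\item[c)] In all other cases $l=4$, and there are finitely many $4$-secant lines.
\end{itemize}
The pencils of minimal degree are those arising from $l$-secant lines and, when $h$ is as in \eqref{quartic}, the pencil $|\omega_C(-e)|$, which arises from no line. The Clifford index of $C$ is $d-l-2$.
\end{thm}

Here is the plan of the proof. Let $f$ be the function defining $|Z|$. On the generic member of a pencil of plane sections of $C$, let $T_n$ be the space of functions given by forms of degree $n$, and let $M_n=T_n+fT_n$. In Section \ref{castelnuovo} we obtain
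$$
k\ \ge\ \sum_{n\ge0}(\dim M_n-\dim T_n).
$$
The first difference of $\dim T_n$ is $h$. In Section \ref{bounds} we show that the first difference $\mu$ of $\dim M_n$ behaves like the $h$-vector of an integral curve, but starts faster. It is at least $2,4,5,6,\ldots$ up to its maximum, the maximum is at least $s$, and once $\mu$ has fallen below $s$ it decreases strictly to zero. Section \ref{gonality} compares $\mu$ with $h$ and proves Theorems \ref{main} and \ref{pencils}. Section \ref{generalsection} is needed only for Theorem \ref{general}.

Two of the ideas are classical. The inequality above is an instance of Castelnuovo's method, which Ciliberto and Lazarsfeld \cite{CL} used to prove uniqueness of the series of plane sections on complete intersections and other projectively normal curves. The proof of strict decrease adapts to a module with two generators the argument of Gruson and Peskine \cite{GP} for the connectedness of the numerical character.

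\section{Two examples}

We first show how these properties of $\mu$ bound the degree $k$ of a complete base point free pencil that does not arise from a line.

\subsection{Degree $15$ and genus $26$}
This is the first of the eight cases left open in \cite{HS}. Here $h=\{1,2,3,4,5\}$, and the spaces $T_n$ have dimensions $1,3,6,10,15$. The sequence $\mu$ begins $2,4$ and must reach $s=5$, so $\mu(2)\ge5$. Its remaining values add up to at most $4$ and decrease strictly to zero. The slowest possible growth is therefore $\mu=\{2,4,5,3,1\}$, and the $M_n$ have dimensions at least $2,6,11,14,15$. Thus $k\ge1+3+5+4=13$, whereas a $4$-secant line gives a pencil of degree $11$.

\subsection{Degree $12$ and genus $17$}
Here $h=\{1,2,3,4,2\}$, and the $T_n$ have dimensions $1,3,6,10,12$. The slowest possible growth is $\mu=\{2,4,3,2,1\}$, which gives $k\ge1+3+3+1=8=d-4$. This is the first instance of the exception in Theorem \ref{pencils}.

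\section{Notation and terminology}

From now on $C\subset\PP^3$ is a smooth nonplanar ACM curve of degree $d$ and genus $g$. Such a curve is irreducible. A line $L$ is an \emph{$m$-secant} if the scheme $C\cap L$ has length $m$. A base point free pencil \emph{arises from} $L$ if it is defined by the quotient of two linear forms vanishing on $L$; its degree is then $d-m$. A pencil of degree $\gon(C)$ is always complete and base point free.

The $h$-vector is the Hilbert function of an Artinian reduction of the coordinate ring of $C$, which is a quotient of a polynomial ring in two variables. It has the following standard properties:
\begin{itemize}
\item $h(n)=n+1$ for $0\le n<s$, and $h$ is nonincreasing for $n\ge s-1$; in particular $h(n)\le\min(n+1,s)$ for $n\ge0$;
\item $h(n)>0$ exactly for $0\le n\le e+2$, and $t$ is the least $n$ with $h(n)<h(n-1)$;
\item $d=\sum h(n)$ and $g-1=\sum(n-1)h(n)$.
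\end{itemize}

\section{Existence of $3$-secant and $4$-secant lines}

Both parts of the following lemma are classical. The computation for the second is the one in \cite[\S4]{HS}.

\begin{lemma}\label{secants}
If $d\ge5$, then $l\ge3$. If $s\ge4$, then $l\ge4$.
\end{lemma}

\begin{proof}
If $l\le2$, projection from a point of $C$ embeds $C$ as a plane curve of degree $d-1$, so $g=(d-2)(d-3)/2$. Castelnuovo's bound $g\le(d-2)^2/4$ then gives $d\le4$.

If $l\le3$, then Cayley's virtual number of $4$-secant lines
$$
q(g)=\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}{2}
$$
is zero (\cite[VIII.4]{ACGH}, \cite{LB}). Suppose $s\ge4$, so that $d\ge10$. Halphen's bound for curves on no quadric \cite{GP} gives $g\le g_0=1+d(d-3)/6$. Since $g_0\le(d^2-7d+13)/2$, the function $q$ decreases up to $g_0$. Hence
$$
q(g)\ge q(g_0)=\frac{d(d-3)(d-6)(d-9)}{72}>0. \qedhere
$$
\end{proof}

\section{Pencils and plane sections: Castelnuovo's method}\label{castelnuovo}

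Fix a complete base point free pencil $|Z|$ of degree $k$ that does not arise from a line. We regard the spaces $H^0(D)=H^0(\OO_C(D))$ as subspaces of the function field $K$ of $C$. Take $Z$ reduced, and write $H^0(Z)=\langle1,f\rangle$.

Let $z$ be the quotient of two general linear forms. Its divisor of poles is a plane section $H$, and $K$ has degree $d$ over the field $F=\CC(z)$. Moreover $z$ separates the points of the reduced fibre $Z$ of $f$, so $K=F(f)$.

For a divisor $D$, let $V(D)\subseteq K$ be the $F$-span of $H^0(D)$. Then
\begin{equation}\label{span}
\dim_F V(D)=h^0(D)-h^0(D-H),
\end{equation}
because both sides count the summands of nonnegative degree in the bundle $z_*\OO_C(D)$ on $\PP^1$. Define
$$
T_n=V(nH),\qquad M_n=T_n+fT_n\subseteq V(Z+nH).
$$
These are increasing sequences of subspaces of $K$, and they are zero for $n<0$. Their dimensions will always be taken over $F$. By \eqref{span} we have $\dim T_n-\dim T_{n-1}=h(n)$, so $T_n=K$ exactly when $n\ge e+2$. Put
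$$
\mu(n)=\dim M_n-\dim M_{n-1},\qquad w_n=\dim M_n-\dim T_n .
$$

\begin{lemma}\label{basic}
With this notation:
\begin{itemize}
\item[a)] $k\ge\sum_{n\ge0}w_n$, and if equality holds then $M_n=V(Z+nH)$ for all $n$;
\item[b)] $w_n\ge1$ for $0\le n\le e+1$;
\item[c)] $\dim M_1=6$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For large $m$, Riemann--Roch and \eqref{span} give
$$
k=h^0(Z+mH)-h^0(mH)=\sum_{n\le m}\bigl(\dim V(Z+nH)-\dim T_n\bigr).
$$

b) If $w_n=0$, then $fT_n\subseteq T_n$. So $T_n$ is a vector space over $F(f)=K$, and is $0$ or $K$.

c) As $f$ is not a quotient of linear forms, the subspace $W=H^0(H)+fH^0(H)$ of $H^0(Z+H)$ has dimension $8$ over $\CC$. The sections of $z_*\OO_C(Z+H)$ that vanish at $\infty$ form the space $H^0(Z)$, of dimension $2$. So $W$ spans a space of dimension at least $6$ in the fibre of this bundle at $\infty$, hence also in the generic fibre. This says that $\dim M_1\ge6$. Equality holds because $\dim T_1=3$.
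\end{proof}

\section{Bounds on the function $\mu$}\label{bounds}

\begin{prop}\label{shape}
We have $\mu(0)=2$, and there is an integer $b\ge2$ such that:
\begin{itemize}
\item[a)] $\mu(n)\ge n+3$ for $1\le n<b$, and $\mu(b-1)\ge s$;
\item[b)] $\mu(n+1)\le\mu(n)$ for $n\ge b-1$, with strict inequality if $0<\mu(n)<s$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S$ be the symmetric algebra of $T_1$, a polynomial ring in three variables over $F$. A form $G\in S_n$ has a value $\bar G\in T_n$. The map $S_n\to T_n$ is onto because $C$ is ACM. Comparing dimensions, we see that it is injective for $n<s$ and not for $n=s$. The graded $S$-module $M=\bigoplus M_n$ is a quotient of $S^2$ by the map $(A,B)\mapsto\bar A+f\bar B$. Call a nonzero homogeneous element of the kernel a \emph{relation}.

\smallskip
a) Let $(A,B)$ be a relation of least degree $a$. By Lemma \ref{basic}c, $a\ge2$. Let $(A',B')$ be a relation of least degree $b$ such that $\Delta=AB'-A'B\ne0$. It exists, and $b\le s$, because $(G,0)$ and $(0,G)$ are relations for some $G\in S_s$. Since $\bar\Delta=0$, we have $a+b\ge s$.

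If $a<b$, then $A$ and $B$ are coprime. Indeed, a common factor has degree less than $s$, so its value is nonzero and it can be cancelled from the relation. Thus in any case all relations of degree less than $b$ are multiples of $(A,B)$. For $0\le n<b$ we get $\dim M_n=2\dim S_n-\dim S_{n-a}$, that is,
$$
\mu(n)=n+1+\min(n+1,a).
$$
In particular $\mu(0)=2$ and $\mu(b-1)=a+b$, and a) follows.

\smallskip
b) Choose coordinates $X_0,X_1,X_2$ in $S$ with $\Delta(0,0,1)\ne0$, and let $R=F[X_0,X_1]$. The two relations above show that $M/(X_0,X_1)M$ vanishes in degrees $\ge b$, so $M$ is generated over $R$ in degrees less than $b$. As $X_0$ acts injectively on $M$, there is a resolution
$$
0\to\bigoplus_j R(-\beta_j)\to\bigoplus_i R(-\alpha_i)\to M\to0,\qquad \alpha_i<b .
$$
The two free modules have the same rank, because $\dim M_n$ is bounded. Hence $\mu(n)=\#\{j:\beta_j>n\}$ for $n\ge b-1$, and this is nonincreasing.

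Suppose $\mu(n)=\mu(n+1)=c>0$ for some $n\ge b-1$. We must show that $c\ge s$. Let $N$ be the quotient of $\bigoplus R(-\alpha_i)$ by the summands $R(-\beta_j)$ with $\beta_j\le n$. There is an exact sequence
$$
0\to E\to N\to M\to0
$$
in which $E$ is free of rank $c$ and generated in degrees $\ge n+2$. Thus $N\to M$ is bijective in degrees $\le n+1$, while $N$ is presented in degrees $\le n$. It follows that multiplication by $X_2$ on $M$ lifts to an $R$-linear endomorphism $\xi$ of $N$, of degree $1$.

We claim that the torsion submodule $N_0$ of $N$ is zero. It is stable under $\xi$ and meets $E$ trivially, so it is identified with a graded $S$-submodule of $M$. Suppose it is nonzero. Then $M/N_0$ has finite length, because $T_mx=K$ for every nonzero $x\in K$ and every $m\ge e+2$. Since $E$ has depth $2$, the sequence
$$
0\to E\to N/N_0\to M/N_0\to0
$$
splits. Its middle term is torsion free, so $E\cong N/N_0$. This is impossible, as $N$ is generated in degrees $\le n$.

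Therefore $N$ embeds in its double dual, which is a graded free $R$-module of rank $c$. The characteristic polynomial $G=\det(X_2-\xi)$ of $\xi$ on this module is a nonzero form of degree $c$ in $S$. By the Cayley--Hamilton theorem $G$ annihilates $M$. So $\bar G=0$, and $c\ge s$.
\end{proof}

\section{Gonality of an ACM curve}\label{gonality}

\begin{proof}[Proof of Theorem \ref{pencils}]
Put $\delta_i=\dim M_i-\dim T_{i+1}$. Then
$$
\delta_0=-1,\qquad \delta_1\ge0,\qquad \delta_i-\delta_{i-1}=\mu(i)-h(i+1).
$$
For any $n\ge1$ we have $w_0+\dots+w_n=\delta_0+\dots+\delta_{n-1}+\dim M_n-1$, and $\dim M_n=d-\sum_{i>n}\mu(i)$. So Lemma \ref{basic}a reads
\begin{equation}\label{PQ}
k\ge d-2+P-Q,\qquad\text{where}\quad P=\sum_{0<i<n}\delta_i,\quad Q=\sum_{i>n}\bigl(\mu(i)-w_i\bigr).
\end{equation}
If $\delta_i\ge0$ for all $i\ge1$, we take $n$ large and obtain $k\ge d-2$.

Otherwise let $n\ge2$ be the first positive index with $\delta_n<0$, and put $r=\mu(n)$. Then $P\ge0$ and
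$$
r<h(n+1)\le\min(n+2,s).
$$
By Proposition \ref{shape}a we have $n\ge b$. By Proposition \ref{shape}b we then have $\mu(n+j)\le\max(r-j,0)$ for $j\ge1$. The terms of $Q$ with $i>e+2$ vanish, and $w_i\ge1$ for $n<i<e+2$. Hence
\begin{equation}\label{Q}
Q\le1+\sum_{j\ge1}\max(r-1-j,0).
\end{equation}
If $r\le2$, this gives $Q\le1$ and $k\ge d-3$.

Assume now $r\ge3$, so that \eqref{Q} says $Q\le1+\binom{r-1}{2}$. Proposition \ref{shape}b gives $\mu(i)>r$ for $b\le i<n$. Together with Proposition \ref{shape}a this shows
\begin{equation}\label{rise}
\mu(i)\ge\min(i+3,\,r+1)\qquad\text{for }1\le i<n .
\end{equation}
Since $r-2<n$ and $h(i+1)\le i+2$, it follows that
\begin{equation}\label{delta}
\delta_i\ge i-1\qquad\text{for }1\le i\le r-2 .
\end{equation}

\smallskip
\noindent\textbf{Case 1: $r\le s-2$.}
The index $i=\min(b-1,r-1)$ satisfies $1\le i<n$, and $\mu(i)\ge r+2$ by Proposition \ref{shape}a. So \eqref{rise} is strict at this index. Adding the differences of $\delta$ up to the index $r-1$, we find
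$$
\delta_{r-1}\ge r-3\quad\text{if }n=r-1,\qquad\qquad \delta_{r-1}\ge r-2\quad\text{if }n\ge r .
$$
The first alternative contradicts $\delta_n<0$. The second, with \eqref{delta}, gives $P\ge\binom{r-1}{2}\ge Q-1$. Hence $k\ge d-3$.

\smallskip
\noindent\textbf{Case 2: $r=s-1$.}
Now \eqref{rise} gives $\mu(i)\ge h(i+1)$ for $1\le i<n$, so $\delta_{n-1}\ge\delta_{r-2}\ge r-3$. Then
$$
0>\delta_n=\delta_{n-1}+r-h(n+1)\ge\delta_{n-1}-1\ge r-4 .
$$
This forces $r=3$, $s=h(n+1)=4$ and $\delta_n=-1$. In particular $Q\le2$ and $k\ge d-4$.

Suppose $k=d-4$. Then $Q=2$, and \eqref{PQ} is an equality. Put $\sigma=\sum_{i>n}\mu(i)$. Since $r=3$ we have $\sigma\le3$, with equality only if $\mu(n+1)=2$ and $\mu(n+2)=1$. The equations $Q=2$ and $\delta_n=-1$ say that
$$
\sum_{i>n}w_i=\sigma-2,\qquad \sum_{i>n+1}h(i)=\sigma-1 .
$$
The first gives $\sigma\ge2$, and then the second gives $n\le e$. By Lemma \ref{basic}b we now have $1\le e+1-n\le\sigma-2\le1$. So $n=e$, $\sigma=3$ and $h(e+2)=2$, and $h$ is as in \eqref{quartic}. For this $h$-vector $d=4e+4$ and $2g-2=4e^2+8e$, so $\omega_C(-e)$ has degree $d-4$.

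Finally, $\mu(e+2)=1$, so by the equality case of Lemma \ref{basic}a the space $V(Z+(e+1)H)=M_{e+1}$ has dimension less than $d$. By \eqref{span} and Riemann--Roch, $h^1(Z+eH)>0$. Thus $\omega_C(-eH-Z)$ has a nonzero section. It has degree zero, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|Z|$ be a pencil of degree $k=\gon(C)$. We have to show $k\ge d-l$, which is clear if $|Z|$ arises from a line. If it does not, then $d\ge6$ by Lemma \ref{basic}c. By Theorem \ref{pencils}, either $k\ge d-3$, or $s=4$ and $k=d-4$. In both cases Lemma \ref{secants} gives $k\ge d-l$.
\end{proof}

\section{Multisecants and pencils of a general ACM curve}\label{generalsection}

Assume $s\ge4$, and put $c_n=h(n-1)-h(n)$ for $n\ge0$. We use three known results.
\begin{enumerate}
\item The $h$-vector of an integral ACM curve is of decreasing type: $c_n\ge1$ for $t\le n\le e+3$ (\cite{GP}, see also \cite{MR}). These $c_n$ add up to $s$. The others are $-1$ for $n<s$ and $0$ for $n\ge s$.
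\item An ACM curve has a resolution
$$
0\to\cA\xrightarrow{\ \Phi\ }\cB\to\mathcal I_C\to0
$$
by sums of line bundles, and the curves obtained by varying $\Phi$ fill an open subset of the irreducible scheme $A(h)$ \cite{El}.
\item A curve of genus at least $4$ with finitely many pencils of minimal degree has Clifford index $\gon(C)-2$ \cite{CM}.
\end{enumerate}

Common summands of $\cA$ and $\cB$ cancel when $\Phi$ is general. So for a general $C$ we may assume that there are none, and that $\Phi$ is general in $\Hom(\cA,\cB)$. If $\mathcal E$ is a sum of line bundles, write $\mathcal E[n]$ for the number of its summands $\OO(-j)$ with $j\le n$. Third differences of $h^0(\mathcal I_C(n))$ give
\begin{equation}\label{betti}
\cB[n]-\cA[n]=1+c_n\qquad(n\ge0),
\end{equation}
which determines $\cA$ and $\cB$.

For a line $L$, let $J$ be the image of the ideal of $C$ in the coordinate ring of $L$, and let $p$ be the least degree in which $J$ is nonzero. Then $\OO(-p)$ is a summand of $\cB$, so $p=s$ or $t\le p\le e+3$.

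\begin{prop}\label{lines}
Let $C$ be general, and let $L$ be an $m$-secant line. Then one of the following holds:
\begin{itemize}
\item[i)] $p=s$ and $m\le4$;
\item[ii)] $p>t$, $h(e+1)=3$, $h(e+2)=2$ and $m=e+3$;
\item[iii)] $p=t>s$, $h(t)=s-2$, $h(t+1)=s-3$, $m=t-s+1$ and $\dim J_{t+1}=4$.
\end{itemize}
Only finitely many lines have $m\ge4$.
\end{prop}

\begin{proof}
Let $\cK$ be the kernel of the surjection $\cB_L\to\mathcal I_C\cdot\OO_L\cong\OO_L(-m)$. It contains $\cA_L$ as a subsheaf of colength $m$. The integers
$$
\epsilon_n=\cB[n]-\cK[n],\qquad \lambda_n=\cK[n]-\cA[n]
$$
are therefore nonnegative, and
$$
\epsilon_n+\lambda_n=1+c_n,\qquad \sum\lambda_n=m .
$$
Since $\dim J_n=h^0(\cB_L(n))-h^0(\cK(n))$, we have $\epsilon_n=\dim J_n-\dim J_{n-1}$. So $\epsilon_n=0$ for $n<p$, and $\epsilon_n\ge1$ for $n\ge p$. If $\lambda_n<\lambda_{n-1}$, then $\OO(-n)$ is a summand of $\cA$, hence not of $\cB$. Thus
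\begin{equation}\label{drop}
\lambda_n<\lambda_{n-1}\quad\text{implies}\quad n\ne p\ \text{ and }\ c_n<c_{n-1}.
\end{equation}

Fix the splitting type of $\cK$, for which there are finitely many choices. Consider the maps $\cA_L\to\cB_L$ that factor through some injection $\cK\to\cB_L$. The group $\operatorname{Aut}\cK$ acts freely on such factorizations. Writing $\hom$ for $\dim\Hom$, these maps therefore have codimension at least
$$
\gamma=\hom(\cA_L,\cB_L)-\hom(\cA_L,\cK)-\hom(\cK,\cB_L)+\hom(\cK,\cK).
$$
If $\cA=\bigoplus\OO(-a_j)$ and $\cK=\bigoplus\OO_L(-k_j)$, then
$$
\gamma=\sum_j\bigl(\dim J_{a_j}-\dim J_{k_j}\bigr)=\sum_n\lambda_n\epsilon_{n+1}.
$$
The restriction $\Hom(\cA,\cB)\to\Hom(\cA_L,\cB_L)$ is onto, and lines depend on four parameters. So for general $\Phi$ every line has $\gamma\le4$, and only finitely many have $\gamma=4$. We will find that $\gamma=4$ whenever $m\ge4$, which proves the last assertion.

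\smallskip
\noindent\textbf{Case i): $p=s$.} As $\lambda_n=0$ for $n<s$, we have $m\le\gamma\le4$.

\smallskip
\noindent\textbf{Case ii): $p>t$.} By \eqref{drop}, $\lambda_p\ge\lambda_{p-1}=1+c_{p-1}\ge2$. So $\gamma=4$, and
$$
\lambda_{p-1}=\lambda_p=2,\qquad \epsilon_p=\epsilon_{p+1}=1,\qquad \lambda_n=0\ \text{ for }n>p .
$$
Hence $(c_{p-1},c_p,c_{p+1})=(1,2,0)$. This means that $p=e+3$, $h(e+2)=2$ and $h(e+1)=3$. Finally $m=\sum_{n=s}^p(1+c_n)-\epsilon_p=p$.

\smallskip
\noindent\textbf{Case iii): $p=t>s$.} By \eqref{drop}, $\lambda_t\ge\lambda_{t-1}=1$. Let $q>t$ be the first index with $\lambda_q=0$; then $c_q<c_{q-1}$. For $t-1\le n<q$ we have $\lambda_n\epsilon_{n+1}\ge\lambda_n+\epsilon_{n+1}-1$, so
$$
4\ge\gamma\ge1+c_t+\dots+c_q+\sum_{n>q}\lambda_n .
$$
If $c_q$ were zero, we would have $c_t+\dots+c_q=s\ge4$. So $c_t,\dots,c_q$ are all positive. It follows that $q=t+1$, $(c_t,c_{t+1})=(2,1)$, $\gamma=4$, and $\lambda_n=0$ for $n>t$. Then $\epsilon_{t+1}=2$, and $4=\gamma=\epsilon_t+2\lambda_t=3+\lambda_t$. So $\lambda_t=1$ and $\epsilon_t=2$, which gives $m=t-s+1$ and $\dim J_{t+1}=4$.
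\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part c) follows from Proposition \ref{lines} and Lemma \ref{secants}.

In case a), the proposition gives $l\le e+3$. By \eqref{betti}, $\cB$ has a unique most negative summand $\OO(-e-3)$, and the corresponding row of $\Phi$ consists of two general linear forms and zeros. Up to a scalar, the only nonzero map $\cB_L\to\OO_L(-e-3)$ is the projection onto this summand. So $L$ is an $(e+3)$-secant exactly when this row vanishes on $L$, and there is one such line.

In case b), the ideal of $C$ has three generators $G_0,G_1,G_2$ of degree at most $t+1$, and their degrees are $s,t,t$. One column of $\Phi$ gives a syzygy
$$
UG_0+x_1G_1+x_2G_2=0,
$$
where $U$ is a general form of degree $t-s+1$ and $x_1,x_2$ are general linear forms. Thus $G_0$ vanishes on the line $x_1=x_2=0$. This line has $p>s$, so it is of type iii), and $l=t-s+1$. Conversely, let $L$ be of type iii). Then $G_0$ vanishes on $L$, and $G_1,G_2$ have no linear syzygy on $L$ because $\dim J_{t+1}=4$. So $x_1$ and $x_2$ vanish on $L$.

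Since $\gon(C)=d-l\le d-4$, Theorem \ref{pencils} shows that a pencil of minimal degree arises from an $l$-secant line, unless $h$ is as in \eqref{quartic} and the pencil is $|\omega_C(-e)|$. There are therefore finitely many such pencils, and $\Cliff(C)=d-l-2$.

It remains to see that the exceptional pencil occurs. If $h$ is as in \eqref{quartic}, we are in case c), with $\cA=\OO(-e-4)^2$ and $\cB=\OO(-4)\oplus\OO(-e-2)^2$, where $e\ge2$. Dualizing the resolution gives
$$
0\to\OO(-e-4)\to\OO(-e)\oplus\OO(-2)^2\to\OO^2\to\omega_C(-e)\to0 .
$$
So $|\omega_C(-e)|$ is a base point free pencil whose two sections satisfy no relation with linear coefficients. It therefore arises from no line, and its degree is $d-4=\gon(C)$.
\end{proof}

\begin{remark}
In \cite{HS} the family \eqref{quartic} is described as that of curves $C\sim C_0+eH$ on a smooth quartic surface $X$, with $C_0$ an elliptic quartic. To recover this description, let $(Q_{ij})$ be the block of $\Phi$ mapping to $\OO(-e-2)^2$. It is a general $2\times2$ matrix of quadrics, so its determinant defines a smooth quartic $X$ (the Fermat quartic is such a determinant). Its first column and first row vanish on elliptic quartics $C_0$ and $C_1$. On $X$, the quadric $Q_{11}$ cuts out $C_0+C_1$, and a minor of $\Phi$ of degree $e+2$ cuts out $C+C_1$.
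\end{remark}

\end{document}
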